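\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Failure of the Blum--Hanson property in $L^p$\\ and of the Jacobs--de Leeuw--Glicksberg decomposition for Kreiss bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

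\begin{abstract}
If $T$ is a Hilbert space contraction and $T^nx\to0$ weakly, then the Ces\`aro means of every subsequence of $(T^nx)$ tend to zero in norm. The question whether this Blum--Hanson theorem holds in $L^p$ goes back to the 1970s. We show that it fails for every $p\in[1,\infty)$, $p\ne2$. For $p>1$ we construct an invertible isometry $U$ of $L^p[0,1]$ such that $U^n\to0$ weakly and $\limsup_N\|\frac1N\sum_{i=1}^NU^{2^i}x\|=\kappa_p\|x\|$ for all $x$, where $\kappa_p>0$ is explicit. No weakly null orbit of a contraction gives a larger constant. For $1\le p<2$ the theorem fails already for one orbit of a probability preserving transformation.

We also answer a question of Bonilla and M\"uller: the Jacobs--de Leeuw--Glicksberg decomposition fails for uniformly Kreiss bounded operators on Hilbert spaces, even for operators whose powers grow arbitrarily slowly.

2020MSC: 47A35, 46E30, 37A30, 47A10
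\end{abstract}

\section{Introduction}

We write $B(X)$ for the algebra of bounded operators on a Banach space $X$, and $N(T)$, $R(T)$ for the kernel and the range of $T\in B(X)$. Scalars are complex, but Sections 2 and 3 apply to real spaces as well. The Ces\`aro means of $T$ are $M_n(T)=\frac1{n+1}\sum_{k=0}^nT^k$. Put
$$
X_r(T)=\bigvee_{|\la|=1}N(T-\la),\qquad X_s(T)=\bigcap_{|\la|=1}\overline{R(T-\la)},
$$
where $\bigvee$ denotes the closed linear span.

This paper concerns two classical refinements of the mean ergodic theorem. The Jacobs--de Leeuw--Glicksberg theorem (see \cite{K}) says that
\begin{equation}\label{JLG}
X=X_r(T)\oplus X_s(T)
\end{equation}
if $X$ is reflexive and $T$ is power bounded. In that case $X_s(T)$ consists of the vectors $x$ with $M_n(\la T)x\to0$ for all $|\la|=1$. The theorem of Blum and Hanson \cite{BH} says that for a mixing transformation the mean ergodic theorem holds along every subsequence. Its operator form leads to the following notions, see \cite{LMP,G}.

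\begin{definition}
A Banach space $X$ has
\begin{enumerate}
\item the \emph{Blum--Hanson property} if, whenever $T\in B(X)$ is a contraction and $T^nx\to0$ weakly,
\begin{equation}\label{BH}
\lim_{N\to\infty}\Bigl\|\frac1N\sum_{i=1}^NT^{n_i}x\Bigr\|=0
\quad\text{for all integers }0<n_1<n_2<\cdots;
\end{equation}
\item the \emph{conditional Blum--Hanson property} if this holds for those contractions whose powers converge in the weak operator topology.
\end{enumerate}
\end{definition}

\begin{remark}\label{known}
\begin{enumerate}
\item Hilbert spaces have the Blum--Hanson property \cite{JK,AS72}, and $L^1$ has the conditional one \cite{AS72}.
\item Akcoglu and Sucheston \cite{AS75} proved the conditional statement for \emph{positive} contractions on $L^p$, $1<p<\infty$. See also \cite{Be}.
\item M\"uller and Tomilov \cite{MT} proved that $\ell^p$, $1\le p<\infty$, has the Blum--Hanson property. They also showed that on Hilbert spaces contractions cannot be replaced by power bounded operators. Lef\`evre, Matheron and Primot \cite{LMP} obtained the property from an asymptotic smoothness condition, which $L^p[0,1]$ does not satisfy for $p\ne2$.
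\item Some $C(K)$ spaces fail the property \cite{AHR,LM}.
\item If $T$ is power bounded and $T^nx\to0$ weakly, then the means in \eqref{BH} tend to zero whenever $n_i=O(i)$, in any Banach space \cite{JL}.
\end{enumerate}
\end{remark}

These results leave open the case of general contractions on $L^p[0,1]$, $p\ne2$. This is the central problem of the subject, see \cite{LMP} and the survey \cite{G}, and we know of no earlier solution. For $1<p<\infty$ let $p'=p/(p-1)$ and
\begin{equation}\label{kappa}
\kappa_p=\max_{0<t<1}\frac{\bigl|t(1-t)^{p-1}-(1-t)t^{p-1}\bigr|}{\bigl(t(1-t)^p+(1-t)t^p\bigr)^{1/p'}}.
\end{equation}
The quotient tends to $0$ at both endpoints, so the maximum exists. We have $\kappa_p=0$ only for $p=2$; for instance, $\kappa_4=(4/27)^{1/4}$. Our main result solves the problem and gives the exact size of the failure.

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\ne2$.
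\begin{enumerate}
\item There is an invertible isometry $U$ of $L^p[0,1]$ such that $U^n\to0$ in the weak operator topology and
$$
\limsup_{N\to\infty}\Bigl\|\frac1N\sum_{i=1}^NU^{2^i}x\Bigr\|=\kappa_p\|x\|\qquad(x\in L^p[0,1]).
$$
\item If $T$ is a contraction on an $L^p$ space and $T^nx\to0$ weakly, then
$$
\limsup_{N\to\infty}\Bigl\|\frac1N\sum_{i=1}^NT^{n_i}x\Bigr\|\le\kappa_p\|x\|
$$
for all integers $0<n_1<n_2<\cdots$.
\end{enumerate}
\end{theorem}

This is proved in Section 2. In Section 3 we pass to single orbits of measure preserving transformations, and deduce that $L^1$ fails the Blum--Hanson property too. The table shows when weak convergence $T^nx\to0$ in $L^p[0,1]$ implies \eqref{BH}. All the negative entries are proved here.

\begin{center}\small
\begin{tabular}{l|cccc}
 & $p=1$ & $1<p<2$ & $p=2$ & $p>2$\\ \hline
positive contraction, $(T^n)$ weakly convergent & yes & yes & yes & yes\\
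contraction, $(T^n)$ weakly convergent & yes & \textbf{no} & yes & \textbf{no}\\
probability preserving transformation & \textbf{no} & \textbf{no} & yes & yes\\
positive contraction & \textbf{no} & \textbf{no} & yes & \textbf{no}
\end{tabular}
\end{center}

Section 4 deals with \eqref{JLG} for the following classes, each of which contains the power bounded operators.

\begin{definition}
An operator $T\in B(X)$ is
\begin{enumerate}
\item \emph{strongly Kreiss bounded} if $\|(\la-T)^{-k}\|\le C(|\la|-1)^{-k}$ for $|\la|>1$, $k\ge1$;
\item \emph{absolutely Ces\`aro bounded} if $\frac1{n+1}\sum_{k=0}^n\|T^kx\|\le C\|x\|$ for $x\in X$, $n\ge0$;
\item \emph{uniformly Kreiss bounded} if $\|M_n(\la T)\|\le C$ for $|\la|=1$, $n\ge0$.
\end{enumerate}
\end{definition}

The third condition is equivalent to the usual resolvent definition \cite{MSZ}, and it follows from either of the first two (see \cite{BM}). Bonilla and M\"uller \cite{BM} showed that the powers of a uniformly Kreiss bounded Hilbert space operator can grow like $n^{1-\e}$; Arnold \cite{A} recently proved that some such $\e>0$ is always present. For these operators all the rotations $\la T$ are mean ergodic, and \cite[Question 4.3]{BM} asks whether \eqref{JLG} holds. We show that it need not, even if the first two conditions both hold and the powers grow as slowly as we please.

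\section{About the Blum--Hanson property of $L^p$ spaces}

In this section $1<p<\infty$. For a scalar $z$ put $Jz=|z|^{p-2}z$, with $J0=0$. Then $J(zw)=Jz\,Jw$. Applied pointwise, $J$ maps $L^p$ to $L^{p'}$ and is uniformly continuous on bounded sets. We write $\langle x,y\rangle=\int x\bar y$.

Our starting point is that for $p\ne2$ the conditions $\E\xi=0$ and $\E J\xi=0$ on a random variable are different. This is the classical reason why $J$ is not weakly sequentially continuous on $L^p[0,1]$ (see \cite{O}). The first lemma measures the difference.

\begin{lemma}\label{twopoint}
\begin{enumerate}
\item If $z\in L^p$ is a random variable with $\E z=0$, then $|\E Jz|\le\kappa_p(\E|z|^p)^{1/p'}$.
\item There is a random variable $\xi$, taking two non-zero real values, such that
$$
\E|\xi|^p=1,\qquad \E J\xi=0,\qquad \E\xi=\kappa_p.
$$
In particular, $\kappa_p\le1$.
\end{enumerate}
\end{lemma}

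\begin{proof}
1. Up to a scalar factor, a centred real variable with two values equals $1-t$ with probability $t$ and $-t$ with probability $1-t$. For this variable $|\E Jz|/(\E|z|^p)^{1/p'}$ is the quotient in \eqref{kappa}. Every centred distribution on $\R$ is a mixture of centred distributions supported by at most two points. Since $s\mapsto s^{1/p'}$ is concave, the inequality follows for all real $z$.

If $z$ is complex, rotate it so that $\E Jz\ge0$. On an enlarged probability space take a random sign $s$ with $\E(s\mid z)|z|=\operatorname{Re}z$. The real variable $z'=s|z|$ satisfies $|z'|=|z|$, $\E z'=0$ and $\E Jz'=\E Jz$. So the real case applies.

2. Choose a two-valued real $z$ with $\E z=0$, $\E|z|^p=1$ and $\E Jz=\kappa_p$. Consider $\xi=1/z$ under the probability measure $|z|^p\,d\PP$. The expectations of $|\xi|^p$, $J\xi$ and $\xi$ under this measure are $1$, $\E z$ and $\E Jz$, respectively.
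\end{proof}

For a finitely supported $f:\Z\to\R$ put $\check f(j)=f(-j)$ and
$$
c_f(n)=(\check f*Jf)(n)=\sum_{j\in\Z}f(j-n)\,Jf(j).
$$
Note that $c_f(0)=\|f\|_p^p$. We need sequences whose translates are almost uncorrelated in this sense, although averages of the translates are large.

\begin{lemma}\label{block}
Let $p\ne2$, $\e>0$ and $M\in\NN$. There are $L\in\NN$ and $f:\Z\to\R$ with support $\{1,\dots,L\}$ and $\|f\|_p=1$ such that
\begin{enumerate}
\item $|f(i)|^p\le1/2$ for all $i$;
\item $|c_f(n)|\le\e$ for all $n\ne0$;
\item $\|\one_A*f\|_p\ge(\kappa_p-\e)|A|$ for every $A\subset\{0,\dots,M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(1),\dots,g(L)$ be independent copies of $\xi$, and let $g=0$ elsewhere. Consider the $2L$ random variables
$$
\|g\|_p^p-L,\qquad \sum_ig(i)-\kappa_pL,\qquad c_g(n)\quad(0<|n|<L).
$$
All of them have mean zero; for $c_g(n)$ this follows from independence and $\E J\xi=0$. Changing one value $g(i)$ changes each of them by at most a constant depending only on $p$. By the bounded differences inequality \cite{Mc}, each exceeds $L^{2/3}$ in modulus with probability at most $2\exp(-cL^{1/3})$, where $c=c(p)>0$. So for every large $L$ there is a realization in which none of them does.

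Put $f=g/\|g\|_p$. Then $|f(i)|^p=O(L^{-1})$, and $c_f(n)=c_g(n)/\|g\|_p^p=O(L^{-1/3})$ uniformly in $n\ne0$. The function $\one_A*f$ is supported in $\{1,\dots,L+M\}$ and has sum $|A|\sum_if(i)$. H\"older's inequality gives
$$
\|\one_A*f\|_p\ge|A|\,\frac{\kappa_pL-L^{2/3}}{(L+L^{2/3})^{1/p}(L+M)^{1/p'}}.
$$
The quotient tends to $\kappa_p$, so any large $L$ will do.
\end{proof}

We say that a sequence of integers $0<n_1<n_2<\cdots$ satisfies condition (D) if there are arbitrarily large integers $q$ such that
\begin{equation}\tag{D}
\limsup_{N\to\infty}\frac1N\bigl|\{i\le N:\ q\text{ divides }n_i\}\bigr|=1.
\end{equation}
The sequences $2^i$ and $i!$ are examples.

The isometry is obtained by cutting and stacking, as for nonsingular rank one transformations \cite{DS}. The use of random parameters in such constructions goes back to Ornstein \cite{Or}. Here both the proportions of the cuts and the signs attached to them come from Lemma \ref{block}.

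\begin{theorem}\label{isometry}
Let $p\ne2$ and let $(n_i)$ satisfy {\rm(D)}. There is an invertible isometry $U$ of $L^p[0,1]$, mapping real functions to real functions, such that
\begin{enumerate}
\item $U^n\to0$ in the weak operator topology as $|n|\to\infty$;
\item $\displaystyle\limsup_{N\to\infty}\Bigl\|\frac1N\sum_{i=1}^NU^{n_i}x\Bigr\|\ge\kappa_p\|x\|$ for every $x\in L^p[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\e_k=2^{-k}$ and $h_0=N_0=0$. For $k=1,2,\dots$ we make the following choices, in this order.
\begin{itemize}
\item By (D), take $q_k>2h_{k-1}$ and $N_k>N_{k-1}$ such that $q_k$ divides at least $(1-\e_k)N_k$ of the numbers $n_1,\dots,n_{N_k}$.
\item Take $L_k$ and $f_k$ from Lemma \ref{block}, with $\e=\e_k$ and $M=n_{N_k}$.
\item Put $m_k=h_{k-1}+q_kL_k+n_{N_k}$ and $h_k=2m_k$.
\end{itemize}
Let $I_k=\{-h_k,\dots,h_k\}$. Since $q_k>2h_{k-1}$, the numbers $n+q_ki$ with $n\in I_{k-1}$, $i\in\Z$ are distinct. Moreover,
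\begin{equation}\label{position}
0<n+q_ki<m_k\qquad(n\in I_{k-1},\ 1\le i\le L_k).
\end{equation}

For each $k\ge0$ we construct a partition of $[0,1-2^{-k-1})$ into intervals $B_{k,n}$ $(n\in I_k)$ of length at most $2^{-k-1}$, and unit vectors $e_{k,n}\in L^p[0,1]$ which are real multiples of $\one_{B_{k,n}}$. Start with $B_{0,0}=[0,1/2)$ and $e_{0,0}=2^{1/p}\one_{B_{0,0}}$. At step $k$, cut each $B_{k-1,n}$ into intervals $B_{k,n+q_ki}$ $(1\le i\le L_k)$ of relative lengths $|f_k(i)|^p$, and put
$$
e_{k,n+q_ki}=f_k(i)^{-1}e_{k-1,n}\one_{B_{k,n+q_ki}}.
$$
To the remaining indices in $I_k$ assign the intervals of any partition of $[1-2^{-k},1-2^{-k-1})$ into the right number of pieces, together with their normalized indicator functions. We have
\begin{equation}\label{refine}
e_{k-1,n}=\sum_{i=1}^{L_k}f_k(i)\,e_{k,n+q_ki}\qquad(n\in I_{k-1}).
\end{equation}

Let $E_k=\operatorname{span}\{e_{k,n}:n\in I_k\}$. These spaces increase. As the lengths of the intervals tend to zero, their union $E$ is dense in $L^p[0,1]$ and in $L^{p'}[0,1]$. If $u=\sum_n\alpha(n)e_{k,n}$, we call $\alpha$ the \emph{$k$-coordinates} of $u$; then $\|u\|=\|\alpha\|_p$.

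Define a linear isometry $U_k$ on $\operatorname{span}\{e_{k,n}:-h_k\le n<h_k\}$ by
$$
U_ke_{k,n}=e_{k,n+1}.
$$
By \eqref{position} and \eqref{refine}, both the domain and the range of $U_k$ contain $E_{k-1}$, and $U_k$ extends $U_{k-1}$. Hence the maps $U_k$ extend to an invertible isometry $U$ of $L^p[0,1]$. It preserves real functions and satisfies $UE=E$. By \eqref{position},
\begin{equation}\label{translate}
\text{for $u\in E_{k-1}$ and $|n|\le m_k$, $U^n$ translates the $k$-coordinates of $u$ by $n$.}
\end{equation}

\begin{claim}\label{weak}
Let $m\ge0$ and $a,b\in I_m$. Then $\langle U^ne_{m,a},Je_{m,b}\rangle\to0$ as $|n|\to\infty$.
\end{claim}

\begin{proof}
Define $g_j:\Z\to\R$ by $g_j(q_ji)=f_j(i)$ and $g_j=0$ outside $q_j\Z$. For $k>m$ let $G_k=g_{m+1}*\cdots*g_k$. By \eqref{refine}, the $k$-coordinates of $e_{m,a}$ are $G_k(\cdot-a)$. The vectors $e_{k,j}$ are normalized and have disjoint supports. So \eqref{translate} gives, for $m_k\ge|n|$,
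\begin{equation}\label{coefficient}
\langle U^ne_{m,a},Je_{m,b}\rangle=\sum_jG_k(j-a-n)\,JG_k(j-b)=c_{G_k}(n+a-b).
\end{equation}

Since $q_j>2h_{j-1}\ge2\sum_{i<j}q_iL_i$, an integer has at most one representation
\begin{equation}\label{digits}
s=\sum_{j=m+1}^kq_jr_j,\qquad r_j\in\Z,\ |r_j|\le L_j.
\end{equation}
Thus every non-zero value of $G_k$ is a single product $\prod_jf_j(r_j)$. As $J$ is multiplicative, $JG_k=Jg_{m+1}*\cdots*Jg_k$, and therefore $c_{G_k}=c_{g_{m+1}}*\cdots*c_{g_k}$. Using the uniqueness once more, we get
$$
c_{G_k}(s)=\prod_{j=m+1}^kc_{f_j}(r_j)
$$
if $s$ has the form \eqref{digits}, and $c_{G_k}(s)=0$ otherwise. Every factor has modulus at most $1$. If $|s|>h_l$, then $r_j\ne0$ for some $j>l$, and the corresponding factor has modulus at most $\e_j\le\e_l$. Hence $|c_{G_k}(s)|\le\e_l$ for $|s|>h_l$, uniformly in $k$. The claim follows from \eqref{coefficient}.
\end{proof}

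\begin{claim}\label{large}
If $u\in E_{k-1}$, then
$$
\Bigl\|\frac1{N_k}\sum_{i=1}^{N_k}U^{n_i}u\Bigr\|\ge(\kappa_p-3\e_k)\|u\|.
$$
\end{claim}

\begin{proof}
Let $\alpha$ be the $(k-1)$-coordinates of $u$, and let
$$
A=\{n_i/q_k:\ i\le N_k,\ q_k\text{ divides }n_i\}.
$$
By \eqref{refine} and \eqref{translate}, the $k$-coordinate of $\sum_{a\in A}U^{q_ka}u$ at $n+q_ki$ $(n\in I_{k-1},\ i\in\Z)$ is $\alpha(n)(\one_A*f_k)(i)$, and all other coordinates vanish. So
$$
\Bigl\|\sum_{a\in A}U^{q_ka}u\Bigr\|=\|\one_A*f_k\|_p\,\|u\|\ge(\kappa_p-\e_k)|A|\,\|u\|\ge(\kappa_p-2\e_k)N_k\|u\|.
$$
There are at most $\e_kN_k$ other terms, each of norm $\|u\|$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{isometry}.}
Each $Je_{m,b}$ is a non-zero multiple of $e_{m,b}$. So Claim \ref{weak} gives $\langle U^nu,v\rangle\to0$ for all $u,v\in E$, and the first assertion follows by density. The means in Claim \ref{large} are contractions, so the second assertion follows by density as well.
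\end{proof}

\begin{remark}\label{disjoint}
By \eqref{position} and \eqref{translate}, the functions $U^{m_k}u$ and $v$ have disjoint supports for all $u,v\in E_{k-1}$. This will be used in Section 3.
\end{remark}

\begin{example}
Let $\gamma_i\ge1$ and $\gamma_i\to\infty$. Choose a non-decreasing unbounded sequence of integers $l_i\ge0$ with $2^{l_i}\le\gamma_i$. Then $n_i=i\,2^{l_i}$ satisfies (D), and $n_i\le i\gamma_i$. Thus the growth condition $n_i=O(i)$ of Jones and Lin in Remark \ref{known} cannot be relaxed, even for isometries of $L^p$.
\end{example}

Next we show that $\kappa_p$ is the largest possible constant. The induction on the number of terms is the one used in \cite{MT,LMP}. The precise constant comes from Lemma \ref{twopoint}.

\begin{theorem}\label{upper}
Let $T$ be a contraction on $L^p(\mu)$ and suppose that $T^nx\to0$ weakly. Then
$$
\limsup_{M\to\infty}\ \sup_{|A|=M}\Bigl\|\frac1M\sum_{n\in A}T^nx\Bigr\|\le\kappa_p\|x\|,
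$$
where $A$ runs over sets of non-negative integers.
\end{theorem}

\begin{proof}
We may assume that $\|x\|=1$. Fix $\e>0$.

\begin{claim}\label{step}
There is $R_0>0$ with the following property. If $R\ge R_0$, $z_j\to0$ weakly and $\limsup_j\|z_j\|\le R$, then $\limsup_j\|x+z_j\|\le R+\kappa_p+\e$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{weaklimit}
\limsup_j|\langle u,Jz_j\rangle|\le\kappa_pR^{p-1}\|u\|\qquad(u\in L^p(\mu)).
\end{equation}
It suffices to consider a simple function $u=\sum_s\alpha_s\one_{B_s}$, where the sets $B_s$ are disjoint and have finite positive measure. The mean value of $z_j$ on each $B_s$ tends to zero. Subtracting these mean values changes $z_j$, and hence $Jz_j$, by a sequence tending to zero in norm. So we may assume that they vanish. Lemma \ref{twopoint} then gives
$$
\Bigl|\int_{B_s}Jz_j\,d\mu\Bigr|\le\kappa_p\,\mu(B_s)^{1/p}\Bigl(\int_{B_s}|z_j|^p\,d\mu\Bigr)^{1/p'},
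$$
and \eqref{weaklimit} follows from H\"older's inequality.

By homogeneity and uniform continuity of $J$ on bounded sets, there is $R_0$ such that $\|J(x+z)-Jz\|_{p'}\le\e R^{p-1}$ whenever $R\ge R_0$ and $\|z\|\le2R$. By convexity,
$$
\|x+z\|^p\le\|z\|^p+p\operatorname{Re}\langle x,J(x+z)\rangle.
$$
Therefore
$$
\limsup_j\|x+z_j\|^p\le R^p+p(\kappa_p+\e)R^{p-1}\le(R+\kappa_p+\e)^p.\qedhere
$$
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{upper}.}
Let $F_N(d)$ be the supremum of $\|\sum_{n\in A}T^nx\|$ over all sets $A$ of $N$ non-negative integers with mutual distances at least $d$. This is non-increasing in $d$. Put $F_N=\lim_dF_N(d)$, so that $F_0=0$.

For each $d$ choose a set of $N+1$ elements which attains $F_{N+1}(d)$ up to $1/d$. Since $T$ is a contraction, translating this set so that its least element is $0$ does not decrease the norm of the sum. The sum then has the form $x+z_d$, where $\|z_d\|\le F_N(d)$ and $z_d$ is a sum of $N$ vectors $T^nx$ with $n\ge d$. So $z_d\to0$ weakly, and Claim \ref{step} yields
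$$
F_{N+1}\le\max\{F_N,R_0\}+\kappa_p+\e.
$$
Hence $F_N\le R_0+N(\kappa_p+\e)$. Fix $N$ and $d$ with $F_N(d)\le N(\kappa_p+2\e)$.

Now let $|A|=M$. Split $A$ into residue classes modulo $d$, and split each class into groups of $N$ elements. Fewer than $dN$ elements are left over. Thus
$$
\Bigl\|\sum_{n\in A}T^nx\Bigr\|\le M(\kappa_p+2\e)+dN.
$$
Divide by $M$, let $M\to\infty$, and then let $\e\to0$.
\end{proof}

Theorems \ref{isometry} and \ref{upper} together prove Theorem \ref{main}.

\section{On single orbits of positive operators}

Let $\tau$ be a measure preserving transformation of a probability space, and let $f\in L^r$ satisfy $f\circ\tau^n\to0$ weakly. If $2\le r<\infty$, then the means of every subsequence tend to zero in $L^r$. Indeed, they do so in $L^2$ by the Hilbert space theorem, and the $r$-th powers of their moduli are uniformly integrable.

We show that this is false for each $r<2$. The tool is the known correspondence between isometries of $L^p$ and stationary symmetric $p$-stable processes \cite{H}.

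\begin{theorem}\label{koopman}
Let $1\le r<2$ and let $(n_i)$ satisfy {\rm(D)}. There are an invertible weakly mixing measure preserving transformation $\tau$ of $[0,1]$ and a real function $f\in L^r[0,1]$ such that $f\circ\tau^n\to0$ weakly in $L^r$, but the means
$$
\frac1N\sum_{i=1}^Nf\circ\tau^{n_i}
$$
do not converge in measure.
\end{theorem}

\begin{proof}
Choose $p\in(r,2)$. Let $U$ be the isometry of Theorem \ref{isometry}, considered on real $L^p[0,1]$, and let $x=e_{0,0}$. For a finitely supported real sequence $a=(a_n)_{n\in\Z}$ put
$$
u_a=\sum_na_nU^nx\in E,\qquad \Phi(a)=\exp(-\|u_a\|_p^p).
$$
Let $\theta$ be a symmetric $p$-stable random variable, $\E e^{it\theta}=e^{-|t|^p}$. Recall that $\theta$ has a density and that $\E|\theta|^s<\infty$ for $0<s<p$.

If $a$ is supported in a fixed finite set, then all the $u_a$ are step functions with respect to one partition. So $\Phi(a)$ is a finite product of factors $\exp(-|\ell(a)|^p)$ with $\ell$ linear, and it is a characteristic function. By Kolmogorov's extension theorem there is a probability measure $\PP$ on $\R^{\Z}$ such that the variables $Y_a(\omega)=\sum_na_n\omega_n$ satisfy $\E e^{iY_a}=\Phi(a)$. As $U$ is an isometry, $\PP$ is invariant under the shift $(\tau\omega)_n=\omega_{n+1}$. Let $f(\omega)=\omega_0$. Then
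\begin{equation}\label{stable}
Y_a=\sum_na_n\,f\circ\tau^n\quad\text{has the same distribution as}\quad\|u_a\|_p\,\theta.
\end{equation}

In particular $\|Y_a\|_r=\|\theta\|_r\|u_a\|_p$. So $u_a\mapsto Y_a$ extends to a bounded linear map from $\bigvee_nU^nx$ into $L^r(\PP)$. This map sends $U^nx$ to $f\circ\tau^n$. Hence $f\circ\tau^n\to0$ weakly.

By \eqref{stable} and Theorem \ref{isometry}, the $N$-th mean is distributed as $b_N\theta$, where $0\le b_N\le1$ and $\limsup_Nb_N\ge\kappa_p>0$. Thus the means are uniformly integrable and do not tend to zero in $L^1$. If they converged in measure, they would converge in $L^1$ to their weak limit, which is zero. This is a contradiction.

It remains to check weak mixing. By Remark \ref{disjoint}, for all $a,b$ and all large $k$,
$$
\E\bigl[(e^{iY_a}\circ\tau^{m_k})\,e^{-iY_b}\bigr]=\exp\bigl(-\|U^{m_k}u_a-u_b\|_p^p\bigr)=\Phi(a)\Phi(b).
$$
The functions $e^{iY_a}$ span a dense subspace of $L^2(\PP)$. So $g\circ\tau^{m_k}\to\E g$ weakly for every $g\in L^2(\PP)$, and every eigenfunction of $\tau$ is constant.

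Finally, $(\R^{\Z},\PP)$ is a standard probability space without atoms, so it is isomorphic to $[0,1]$ with Lebesgue measure.
\end{proof}

Consequently, the theorems of Akcoglu and Sucheston for $L^1$ and for positive contractions have no version for arbitrary single orbits.

\begin{corollary}\label{positive}
Let $1\le p<\infty$, $p\ne2$. There are a positive invertible isometry $T$ of $L^p[0,1]$ and a vector $x$ such that $T^nx\to0$ weakly and \eqref{BH} fails.
\end{corollary}

\begin{proof}
For $p<2$ use Theorem \ref{koopman}. For $p>2$ take $U$ from Theorem \ref{isometry}. By the Banach--Lamperti theorem, $Uu=w\cdot(u\circ\phi)$ for an invertible nonsingular transformation $\phi$ and a real function $w$ which is non-zero almost everywhere. The formula
$$
(TF)(t,s)=|w(t)|\,F\bigl(\phi(t),s\operatorname{sgn}w(t)\bigr)
$$
defines a positive invertible isometry of $L^p([0,1]\times\{-1,1\})$, a lattice isometric copy of $L^p[0,1]$. On the functions $F(t,s)=s\,u(t)$ it acts as $U$.
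\end{proof}

\begin{corollary}
Let $1\le p<\infty$ and let $\mu$ be a $\sigma$-finite measure. Then $L^p(\mu)$ has the Blum--Hanson property if and only if $p=2$ or $\mu$ is purely atomic.
\end{corollary}

\begin{proof}
Sufficiency is contained in Remark \ref{known}. If $\mu$ is not purely atomic, then $L^p(\mu)$ contains an isometric copy of $L^p[0,1]$ which is the range of a contractive projection $P$. For $p\ne2$ the operator $TP$, with $T$ from Corollary \ref{positive}, is a counterexample.
\end{proof}

\section{On the Jacobs--de Leeuw--Glicksberg decomposition of Kreiss bounded operators}

We now answer \cite[Question 4.3]{BM}. The building blocks are weighted cyclic shifts with slowly varying weights; related shifts are used in \cite{BM,CCEL}. The idea of producing an invariant subspace that is not spanned by eigenvectors from a vanishing series of matrix coefficients is classical, see \cite{W}.

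\begin{theorem}\label{nodecomposition}
Let $\gamma_n\ge1$ and $\gamma_n\to\infty$. There is a strongly Kreiss bounded and absolutely Ces\`aro bounded operator $T$ on a separable Hilbert space $H$ such that $\|T^n\|=O(\gamma_n)$ and
$$
X_s(T)=\{0\},\qquad X_r(T)\ne H.
$$
\end{theorem}

\begin{proof}
Choose integers $t_0=1$, $t_1\ge16$, $t_2,\dots$ such that $t_j$ divides $t_{j+1}$, $t_{j+1}\ge t_j^4$, and $\gamma_n\ge2^j$ for $n\ge t_j$. Let $\rho=1$ on $[0,t_1)$ and $\rho=2^j$ on $[t_j,t_{j+1})$. Then $\rho(n)\le\gamma_n$ and
\begin{equation}\label{rho}
\rho(t)\le2\rho(t^{1/4}),\qquad \rho(t)\le t^{1/4}\qquad(t\ge1).
\end{equation}
Also $\rho(2t)\le2\rho(t)$, and hence $\rho(s+t)\le2\rho(s)\rho(t)$ for $s,t\ge0$.

Fix $j\ge0$, and write $N=t_j$ and $q=t_{j+1}/t_j$. Let $\sigma$ be the cyclic shift of $\{0,1\}^{\Z/q\Z}$. On the finite set $\Omega_j=\{0,1\}^{\Z/q\Z}\times\{0,\dots,N-1\}$ consider the permutation
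$$
\tau(\eta,i)=(\eta,i+1)\quad(i<N-1),\qquad \tau(\eta,N-1)=(\sigma\eta,0).
$$
For $b=0,1$ let $Z_b=\{(\eta,0):\eta_0=b\}$. Put
$$
d(\omega)=\min\bigl(\{N\}\cup\{|m|:m\in\Z,\ \tau^m\omega\in Z_1\}\bigr).
$$
Then $|d(\tau\omega)-d(\omega)|\le1$, $d=0$ on $Z_1$, and $d=N$ on $Z_0$.

Let $H_j$ be the Hilbert space with an orthogonal basis $\delta_\omega$ $(\omega\in\Omega_j)$ such that $\|\delta_\omega\|^2=1/\rho(d(\omega))$. Define $D_j\delta_\omega=\delta_{\tau\omega}$. Then $D_j^{qN}=I$ and
\begin{equation}\label{growth}
\|D_j^n\|^2=\max_\omega\frac{\rho(d(\omega))}{\rho(d(\tau^n\omega))}\le2\rho(n).
\end{equation}

\begin{claim}\label{unimodal}
Let $\pi$ be a unimodal probability distribution on $\{0,1,2,\dots\}$ with $\pi(n)\le(n+1)^{-1/2}$ for all $n$. Then
$$
\sum_{n\ge0}\pi(n)\|D_j^nu\|^2\le14\|u\|^2\qquad(u\in H_j).
$$
\end{claim}

\begin{proof}
Since $D_j$ permutes an orthogonal basis, it suffices to take $u=\delta_\omega$. Write $s=d(\omega)\le N$. If $s<16$, then $\|D_j^nu\|\le1=\|u\|$ for all $n$. So let $s\ge16$, and put
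$$
B=\{n\ge0:\ d(\tau^n\omega)<s^{1/4}\}.
$$
If $n\in B$, then $n\ge s-s^{1/4}\ge s/2$, and $\tau^{n+m}\omega\in Z_1$ for some $m$ with $|m|<s^{1/4}$. The times at which the orbit of $\omega$ visits $Z_1$ are congruent modulo $N$. Hence $B$ meets at most $3s^{1/4}$ residue classes modulo $N$.

Consider the elements of $B$ in one such class, and fix a mode of $\pi$. At most two of these elements are at distance less than $N$ from the mode, and each has mass at most $(s/2)^{-1/2}$. For any other element $n$, the mass $\pi(n)$ is at most the average of $\pi$ over the block of $N$ consecutive integers starting at $n$ and running towards the mode. These blocks are disjoint. So the class contributes at most $2(s/2)^{-1/2}+1/N\le4s^{-1/2}$ to $\pi(B)$. By \eqref{rho}, $\pi(B)\le12s^{-1/4}\le12/\rho(s)$, and
$$
\sum_{n\ge0}\pi(n)\|D_j^nu\|^2\le\pi(B)+\frac1{\rho(s^{1/4})}\le\frac{14}{\rho(s)}=14\|u\|^2.\qedhere
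$$
\end{proof}

\begin{claim}\label{vectors}
There are $x_j,y_j\in H_j$ with $\|x_j\|^2=\|y_j\|^2=2^{1-j/2}$ such that, for $n\ge0$,
$$
\langle D_j^nx_j,y_j\rangle=
\begin{cases}
1&\text{if }t_j\mid n\text{ and }t_{j+1}\nmid n,\\
0&\text{otherwise.}
\end{cases}
$$
\end{claim}

\begin{proof}
Let $u=\sum_{\omega\in Z_0}\delta_\omega$ and $v=\sum_{\omega\in Z_1}\delta_\omega$. Then $\|u\|^2=2^{q-1-j}$, $\|v\|^2=2^{q-1}$ and $\langle D_j^nu,v\rangle=|\tau^nZ_0\cap Z_1|$. This set is empty if $N\nmid n$ or $qN\mid n$. Otherwise it is described by prescribing two different coordinates of $\eta$, so it has $2^{q-2}$ elements. Since $\|u\|\,\|v\|/2^{q-2}=2^{1-j/2}$, suitable positive multiples of $u$ and $v$ have the required properties.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{nodecomposition}.}
On $\CC\oplus\bigoplus_{j\ge0}H_j$ consider the operator $D=1\oplus\bigoplus_{j\ge0}D_j$ and the vectors
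$$
x=(1,x_0,x_1,\dots),\qquad y=(1,-y_0,-y_1,\dots).
$$
For each $n\ge1$ there is exactly one $j$ with $t_j\mid n$ and $t_{j+1}\nmid n$. For $n=0$ there is none. By Claim \ref{vectors},
\begin{equation}\label{vanish}
\langle x,y\rangle=1,\qquad\langle D^nx,y\rangle=0\quad(n\ge1).
\end{equation}
Let $H=\bigvee_{n\ge0}D^nx$ and $T=D|_H$. By \eqref{growth}, $\|T^n\|^2\le2\gamma_n$.

Claim \ref{unimodal} and the Cauchy--Schwarz inequality give $\sum_n\pi(n)\|T^nu\|\le4\|u\|$ for all $u\in H$ and all $\pi$ as in that claim. Taking the uniform distribution on $\{0,\dots,m\}$, we see that $T$ is absolutely Ces\`aro bounded. The Poisson distributions are admissible too, since $e^{-t}t^n/n!\le(2\pi n)^{-1/2}$ for $n\ge1$ by Stirling's formula. They give $\|e^{zT}\|\le4e^{|z|}$ for all $z\in\CC$. For $\la=|\la|e^{i\vartheta}$ with $|\la|>1$ we obtain
$$
\|(\la-T)^{-k}\|=\frac1{(k-1)!}\Bigl\|\int_0^\infty t^{k-1}e^{-|\la|t}e^{te^{-i\vartheta}T}\,dt\Bigr\|\le\frac4{(|\la|-1)^k}.
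$$
So $T$ is strongly Kreiss bounded.

Each $D_j$ acts on a finite-dimensional space and has finite order. Hence it is diagonalizable with unimodular eigenvalues, and $\bigcap_{|\la|=1}R(D_j-\la)=\{0\}$. The same holds for the first summand of $D$. Thus every component of a vector in $X_s(T)$ vanishes, and $X_s(T)=\{0\}$.

Every eigenvector of $T$ with a unimodular eigenvalue lies in $R(T)$. By \eqref{vanish}, $R(T)$ is orthogonal to $y$, while $x$ is not. Hence $x\notin X_r(T)$.
\end{proof}

So the sum in \eqref{JLG} need not be dense. It need not be direct either.

\begin{corollary}
Let $\gamma_n\ge1$ and $\gamma_n\to\infty$. There is a strongly Kreiss bounded, hence uniformly Kreiss bounded, operator $S$ on a Hilbert space $H$ such that $\|S^n\|=O(\gamma_n)$, $X_r(S)=H$ and $X_s(S)\ne\{0\}$.
\end{corollary}

\begin{proof}
Take $S=T^*$, with $T$ from Theorem \ref{nodecomposition}. Then $X_r(S)=X_s(T)^\perp$ and $X_s(S)=X_r(T)^\perp$.
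\end{proof}

\section{Questions}

Sequences with $n_i=O(i)$ are good for every weakly null orbit of a contraction, and sequences satisfying (D) are not. Many sequences belong to neither class.

\begin{question}
Let $1<p<\infty$, $p\ne2$. For which $(n_i)$ do the means in \eqref{BH} tend to zero for all weakly null orbits of contractions on $L^p$? Does the answer depend on $p$?
\end{question}

The function in Theorem \ref{koopman} is $p$-stable for some $p<2$, so it does not belong to $L^p$.

\begin{question}
Can one take $f\in\bigcap_{r<2}L^r$ in Theorem \ref{koopman}?
\end{question}

The construction in Section 2 needs a measure without atoms, and so it does not apply to the following case.

\begin{question}
Does the Schatten class $S_p$, $1<p<\infty$, $p\ne2$, have the Blum--Hanson property?
\end{question}

\end{document}
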